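# Error estimates for monotone approximations of second-order stochastic PDE with space-dependent gradient noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a monotone finite difference scheme for the equation $du=F(D^2u,Du,x)\,dt+\sum_iH^i(Du,x)\circ dB^i$ and prove that it converges almost surely, with an order that does not depend on the dimension. The operator $F$ may degenerate, its diffusion coefficients may depend on the gradient, and it is convex in the Hessian only. The Hamiltonians need not be convex or commute with one another. Every order below $1/3$ is attained when the diffusion matrices fit on a finite stencil, and every order below $1/4$ is attained in general. The exponent $1/3$ was found by Seeger for first-order equations without space dependence. The proof replaces Krylov's mollification argument, which needs convexity in the gradient, by an entropic inf-convolution and a discrete Cramér–Rao inequality. It also gives error estimates for deterministic degenerate quasilinear equations.

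## 1. Introduction

This paper gives rates of convergence for approximations of fully nonlinear, second-order stochastic equations. Given $T>0$ and a Brownian motion $B=(B^1,\dots,B^m)$, we study
$$
du=F(D^2u,Du,x)\,dt+\sum_{i=1}^mH^i(Du,x)\circ dB^i\quad\text{in }\mathbb R^d\times(0,T],\qquad u(\cdot,0)=u_0. \tag{1.1}
$$
All data are $\mathbb Z^d$-periodic in $x$, the function $u_0$ is Lipschitz, and
$$
F(X,p,x)=\sup_{a}\Big\{\operatorname{tr}\big(\sigma^a(p,x)\sigma^a(p,x)^TX\big)+f^a(p,x)\Big\}. \tag{1.2}
$$
The $d\times d$ matrices $\sigma^a$ may be singular, and no convexity in $p$ is imposed on $\sigma^a$, $f^a$ or $H^i$. The regularity and growth assumptions are (3.1) and (3.2) below. An infimum in (1.2) is treated by passing from $u$ to $-u$.

Seeger [16] developed the first approximation schemes for equations of this type, with $F$ and $H$ independent of $x$. He proved convergence without a rate for second-order equations, and obtained the rate $h^{1/3}|\log h|^{1/3}$ when $F\equiv0$. He deferred space-dependent Hamiltonians because regularity estimates uniform in the path were missing. We show that the exponent $1/3$ persists with both second-order terms and space dependence.

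### 1.1. The main results

Let $B_n$ be the piecewise linear interpolation of $B$ with step $2^{-n}T$. For a piecewise linear path $\zeta$, let $u^\zeta$ be the viscosity solution of (1.1) with $\circ\,dB$ replaced by $\dot\zeta\,dt$. By the solution of (1.1) we mean the uniform limit of $u^{B_n}$, whose existence is part of the theorem. In the setting of [16], this limit is the pathwise viscosity solution of Lions and Souganidis, by their stability estimate.

The scheme is easiest to describe when $d=1$ and $F=\sigma(p,x)^2X$ with $|\sigma|\le\Lambda$. With centered first and second differences $D_h$ and $\Delta_h$, it reads
$$
\partial_tu_h=\max_{|s|\le\Lambda}\Big\{s^2\Delta_hu_h-\frac{|s-\sigma(D_hu_h,x)|^2}{\delta}\Big\}+\nu\delta^2\Delta_hu_h+H(D_hu_h,x)\cdot\dot B_n. \tag{1.3}
$$
Here $\nu$ is a fixed constant, and $\delta\approx h^{1/3}\approx 2^{-n/2}$ up to logarithms. The general scheme is (4.1)–(4.2).

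In higher dimensions the rate depends on whether the following *finite stencil condition* holds:
$$
\begin{gathered}
\text{for each }M\text{ there is }R\text{ such that every matrix }\sigma^a\sigma^{aT}(p,x)\text{ with }|p|\le M\\
\text{is a nonnegative combination of the matrices }e\otimes e,\quad e\in\mathbb Z^d,\ |e|\le R.
\end{gathered}\tag{1.4}
$$
It holds if $d=1$, if the matrices are diagonally dominant, or, by the theorem of Motzkin and Wasow [15], if they are uniformly positive definite for bounded $p$.

**Theorem 1.1.** *Assume (3.1) and (3.2). With probability one, $u^{B_n}$ converges uniformly to a function $u$ that is Lipschitz in $x$. Let $u_h$ solve the scheme with the deterministic parameters given in Section 6.2. Then, with probability one and for every $\kappa>0$, as $h\to0$,*
$$
\sup_{\mathbb R^d\times[0,T]}|u_h-u|=
\begin{cases}
O(h^{1/3-\kappa})&\text{if (1.4) holds},\\
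O(h^{1/4-\kappa})&\text{in general}.
\end{cases}
$$

The first case includes the stochastic mean curvature flow of graphs with spatially varying noise, in every dimension:
$$
du=\Big(\Delta u-\frac{D^2u\,Du\cdot Du}{1+|Du|^2}\Big)dt+\sqrt{1+|Du|^2}\,\sum_ig_i(x)\circ dB^i,\qquad g_i\text{ smooth}.
$$
By Legendre duality, the assumptions on $F$ also hold for every Lipschitz, degenerate elliptic $F(X,p)$ that is convex in $X$.

Without noise, the loss $\kappa$ disappears.

**Theorem 1.2.** *Assume (3.1) and let $H\equiv0$. With the parameters given in Section 6.2, the error is $O(h^{1/3})$ on a fixed stencil if (1.4) holds, and $O(h^{1/4})$ in general.*

Both theorems follow from an estimate for a single path, Theorem 5.1, whose constant depends on the path only through its rough path norm. They remain true after an explicit Euler discretization with time steps at most $h^4$.

We have not optimized this time step restriction, and we do not claim that $1/4$ is the best exponent in the general case. The results do not cover nonsmooth $H$, the singular level set operator, or operators that are neither convex nor concave in the Hessian.

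### 1.2. Background for the study of (1.1)

Pathwise viscosity solutions were introduced by Lions and Souganidis [14]; see the notes [17]. Their method tests the equation with functions that evolve along its rough part. Friz, Gassiat, Lions and Souganidis [7] adapted this method to a single Riemannian Hamiltonian. They also report work of Lions and Souganidis on several Brownian paths under structural conditions on $H(p,x)$. Our distance function follows this line of ideas. We prove the stability statements that we use, since they are needed in quantitative form.

For deterministic equations, Crandall and Lions [5] obtained the rate $h^{1/2}$ in the first-order case, and Barles and Souganidis [2] proved convergence in the second-order case. The estimates of Krylov [12] and of Barles and Jakobsen [1] allow degenerate diffusion, but they require joint convexity in $(D^2u,Du)$.

Without convexity, algebraic rates with inexplicit exponents are known under uniform ellipticity [3, 13, 19]. Degenerate nonconvex problems have been treated in one dimension and for obstacle problems [11], and when the second-order term is linear [10]. We know of no published estimate that covers Theorem 1.1, or Theorem 1.2 for the class (1.2).

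The regularization used below is a version of the Hopf–Cole formula. Its use as a smooth substitute for inf-convolution is well known; see [18]. The penalty in (1.3) is in the spirit of the max–min representations of Evans and Souganidis [6]. The new step is the proof that the regularization transfers supersolutions between schemes with different meshes.

### 1.3. Organization of the paper

Section 2 explains the obstacles and the method. Section 3 contains the assumptions, the distance function, and a Lipschitz bound that is uniform in the approximating path. The scheme is defined in Section 4. The pathwise estimate is proved in Section 5, and the rates are derived from it in Section 6.

### 1.4. Notation

Norms of vectors, matrices and tensors are Euclidean, and $\langle p\rangle=(1+|p|^2)^{1/2}$. For a function $f(p,x)$, set
$$
\|f\|_{k,\ell}=\max_{i+j\le k}\ \sup_{p,x}\ \langle p\rangle^{j-\ell}|D_x^iD_p^jf(p,x)|.
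$$
All paths $\zeta:[0,T]\to\mathbb R^m$ are continuous and piecewise linear. For $\alpha\in(1/3,1/2)$, their rough path norm is
$$
\mathcal N_\alpha(\zeta)=\sup_{r<t}\frac{|\zeta(t)-\zeta(r)|}{|t-r|^\alpha}+\sup_{r<t}\frac{\big|\int_r^t(\zeta-\zeta(r))\otimes d\zeta\big|}{|t-r|^{2\alpha}}.
$$
In Sections 3–5, $\alpha$ and $N$ are fixed and $\mathcal N_\alpha(\zeta)\le N$.

We use two kinds of constants. The letter $c$ denotes constants depending only on $d$, $m$, $\|H\|_{2,1}$ and the number $\Lambda$ in (3.1). The letter $C$, and the symbol $O(\cdot)$, may also involve $H,u_0,T,\alpha,N$ and $\nu$. Unless stated otherwise, they do not depend on $h$, $\delta$, the stencil radius, or the particular path.

## 2. Error estimates for monotone schemes

This section is motivation only.

### 2.1. The convex deterministic setting

Krylov's method mollifies a supersolution of the equation and inserts the result into the scheme. It then repeats the argument with the equation and the scheme exchanged. Convexity enters through Jensen's inequality, which shows that an average of supersolutions is a supersolution.

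### 2.2. Difficulties caused by the noise

The term $H(Du,x)\cdot\dot\zeta$ cannot be convex in $Du$ for both signs of $\dot\zeta$ unless it is affine. It is also large: approximating Brownian motion to accuracy $\delta$ requires a speed of order $\delta^{-1}$. When $H$ depends on $x$, the classical stability estimates then contain a factor $e^{C/\delta}$.

A further difficulty is that the natural discretization $\sigma(D_hu)^2\Delta_hu$ is not monotone. Gradient-dependent diffusion is hard to avoid here, because the Itô correction in (1.1) has this form.

We treat the three problems as follows.

1. The factor $e^{C/\delta}$ is avoided by transporting the penalization in the doubling of variables along the characteristics.
2. The penalty in (1.3) moves the gradient dependence into a first-order term. For $\delta X<1$,
$$\sup_{s\in\mathbb R}\{s^2X-\delta^{-1}|s-\sigma|^2\}=\frac{\sigma^2X}{1-\delta X}.$$
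The new term has Lipschitz constant of order $\delta^{-1}$ in $p$, like the noise. A viscosity of order $\delta^2$ makes both terms monotone when $h\le\delta^3$.
3. Mollification is replaced by averaging against a Gibbs measure at temperature $\delta^3$. The numerical viscosity then produces a nonnegative entropy term, which absorbs the failure of Jensen's inequality.

## 3. The equation and a distance function

### 3.1. Assumptions on the nonlinearities

The functions $\sigma^a$ and $f^a$ are locally Lipschitz. For some $\Lambda\ge1$, all $a$, and almost every $(p,x)$,
$$
\begin{gathered}
|\sigma^a|+|D_x\sigma^a|+\langle p\rangle|D_p\sigma^a|\le\Lambda,\\
|D_pf^a|\le\Lambda,\qquad |D_xf^a|\le\Lambda\langle p\rangle,\qquad |F(0,0,0)|\le\Lambda.
\end{gathered}\tag{3.1}
$$
The Hamiltonians are smooth, and
$$
\|H\|_{k,1}<\infty\quad\text{for every }k. \tag{3.2}
$$

The classical theory [4], applied on each interval where $\zeta$ is affine, gives a unique continuous periodic solution $u^\zeta$. The usual doubling of variables with $e^{\gamma t}(|x-y|^2/\varepsilon+\varepsilon)$ shows that $u^\zeta$ is Lipschitz in $x$, with a constant depending on $\|\dot\zeta\|_\infty$. Lemma 3.4 removes this dependence.

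### 3.2. A distance function carried by the characteristics

Set $V^i=D_xH^i\cdot D_p-D_pH^i\cdot D_x$, and consider the system
$$
\dot p=\sum_iD_xH^i(p,x)\dot\zeta^i,\qquad \dot x=-\sum_iD_pH^i(p,x)\dot\zeta^i.
$$
Let $\varphi_{t,r}$ send the value of a solution at time $t$ to its value at time $r$. Then
$$
(\partial_t+\dot\zeta(t)\cdot V)(f\circ\varphi_{t,r})=0,\qquad \partial_r(f\circ\varphi_{t,r})=\dot\zeta(r)\cdot(Vf)\circ\varphi_{t,r}. \tag{3.3}
$$

We use the following standard fact from rough path theory [9, Chapters 10 and 11]. Suppose that vector fields are bounded together with all their derivatives. Then their flow driven by $\zeta$, forward or backward in time, and its first three derivatives in the initial point, are $\alpha$-Hölder in time. The bounds are uniform in the initial point, and depend only on $\alpha,N,T$ and bounds for finitely many derivatives of the fields.

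**Lemma 3.1.** *There are $r_0,C>0$, depending only on $H,\alpha,N,T$, such that, for $\ell\in\{1,2\}$ and $t,r,r'$ in an interval of length $r_0$,*
$$
\|f\circ\varphi_{t,r}-f\circ\varphi_{t,r'}\|_{3,\ell}\le C\|f\|_{4,\ell}|r-r'|^\alpha.
$$

*Proof.* Fix $(p_0,x_0)$, and use the coordinates $(p,x)=(p_0+\langle p_0\rangle q,\,x_0+\xi)$ on the ball $|(q,\xi)|\le1/2$. On this ball, $\langle p\rangle$ is comparable to $\langle p_0\rangle$.

By (3.2), the vector fields $(D_xH^i/\langle p_0\rangle,-D_pH^i)$ and each of their derivatives in $(q,\xi)$ are bounded independently of $(p_0,x_0)$. Similarly, $f/\langle p_0\rangle^\ell$ has $C^4$ norm at most $C\|f\|_{4,\ell}$.

Multiply the fields by a cutoff equal to one on the ball of radius $1/4$, and apply the fact above. Trajectories starting near the origin stay in that ball for a time $r_0$ independent of $(p_0,x_0)$. The chain rule gives the estimate at $(p_0,x_0)$. ∎

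Let $K_0(p)=\frac12\langle p\rangle^2$. A function $K(p,x,t)$ is *admissible* on a time interval if it is continuous, smooth up to the endpoints between finitely many times, and satisfies
$$
\|K(\cdot,\cdot,t)-K_0\|_{3,2}\le\tfrac14 .
$$
For such $K$ and $0<\varepsilon\le1$, define
$$
\Phi(x,y,t)=\max_p\big\{p\cdot(x-y)-\varepsilon K(p,z,t)\big\},\qquad z=\frac{x+y}2. \tag{3.4}
$$
Denote the maximizer by $\pi$, and set $P=D_x\Phi$ and $Q=-D_y\Phi$. Below, $K$ and its derivatives are evaluated at $(\pi,z,t)$.

**Lemma 3.2.** *The function $\Phi$ is smooth in $(x,y)$ and has the following properties.*

*(a) It satisfies*
$$\frac{|x-y|^2}{3\varepsilon}-\varepsilon\le\Phi\le\frac{|x-y|^2}{\varepsilon},\qquad \langle\pi\rangle\le\frac43\Big(1+\frac{|x-y|}{\varepsilon}\Big).$$

*(b) The points $(P,x)$ and $(Q,y)$ have midpoint $(\pi,z)$ and difference $\varepsilon(-D_xK,D_pK)$. Moreover, $\partial_t\Phi=-\varepsilon\partial_tK$.*

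*(c) For $\xi,\xi'\in\mathbb R^d$,*
$$D^2\Phi\,(\xi,\xi')\cdot(\xi,\xi')\le\frac3\varepsilon|\xi-\xi'|^2+\frac\varepsilon2\langle\pi\rangle^2(|\xi|^2+|\xi'|^2).$$

*(d) For two paths $\zeta_1,\zeta_2$ with average $\bar\zeta$, let*
$$\mathcal E=H(P,x)\cdot\dot\zeta_1-H(Q,y)\cdot\dot\zeta_2-\partial_t\Phi.$$
*Then, with a constant depending only on $H$ and a bound for $|\pi|$,*
$$
\mathcal E=\varepsilon(\partial_t+\dot{\bar\zeta}\cdot V)K+H(\pi,z)\cdot(\dot\zeta_1-\dot\zeta_2)+O\big(\varepsilon^2(|\dot\zeta_1|+|\dot\zeta_2|)\big).
$$

*Proof.* Admissibility gives
$$\tfrac14\langle p\rangle^2\le K\le\tfrac34\langle p\rangle^2,\qquad |D_pK-p|\le\tfrac14\langle p\rangle,\qquad D^2_{pp}K\ge\tfrac34I.$$
Hence $\pi$ is the unique solution of $x-y=\varepsilon D_pK$, it depends smoothly on $(x,y)$, and (a) follows. Differentiating (3.4) gives (b).

With $\bar\xi=(\xi+\xi')/2$ and $\beta=\xi-\xi'-\varepsilon D^2_{px}K\,\bar\xi$, the left side of (c) equals
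$$
\varepsilon^{-1}(D^2_{pp}K)^{-1}\beta\cdot\beta-\varepsilon D^2_{xx}K\,\bar\xi\cdot\bar\xi.
$$
This proves (c), since $|D^2_{px}K|\le\langle\pi\rangle/4$ and $|D^2_{xx}K|\le\langle\pi\rangle^2/4$.

Finally, Taylor's formula at the midpoint gives
$$
H^i(P,x)-H^i(Q,y)=\varepsilon V^iK+O(\varepsilon^2),\qquad \frac{H^i(P,x)+H^i(Q,y)}2=H^i(\pi,z)+O(\varepsilon^2),
$$
and (d) follows. ∎

### 3.3. Doubling of variables and the Lipschitz bound

For $j=1,2$, let $u_j$ be a continuous periodic viscosity solution of
$$\partial_tu_j=F_j(D^2u_j,Du_j,x)+H(Du_j,x)\cdot\dot\zeta_j,$$
where $F_j$ is continuous and degenerate elliptic. Put
$$
\mathcal M(t)=\max_{x,y}\{u_1(x,t)-u_2(y,t)-\Phi(x,y,t)\}.
$$

**Lemma 3.3.** *(a) If one of $u_1(\cdot,t)$ and $u_2(\cdot,t)$ is $\ell$-Lipschitz, then $\langle\pi\rangle\le4(\ell+1)$ at every maximum point, and*
$$
\max_x(u_1-u_2)(x,t)\le\mathcal M(t)\le\max_x(u_1-u_2)(x,t)+(1+\ell^2)\varepsilon.
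$$

*(b) Let $\Gamma$ be a constant. Suppose that, except at finitely many times,*
$$F_1(X,P,x)-F_2(Y,Q,y)+\mathcal E\le\Gamma$$
*at every maximum point, for all symmetric $X,Y$ that satisfy*
$$
\operatorname{tr}(ss^TX)-\operatorname{tr}(s's'^TY)\le\frac3\varepsilon|s-s'|^2+\varepsilon\langle\pi\rangle^2(|s|^2+|s'|^2)\quad\text{for all }s,s'\in\mathbb R^{d\times d}. \tag{3.5}
$$
*Then $\mathcal M(t)-\Gamma t$ is nonincreasing.*

*Proof.* Comparing a maximum point with $(x,x)$ or $(y,y)$ gives $\Phi(x,y,t)\le\ell|x-y|$. By Lemma 3.2(a), $|x-y|\le(3\ell+2)\varepsilon$, which bounds $\pi$. The estimates for $\mathcal M$ also follow from Lemma 3.2(a).

For (b), work on a time interval where the paths are affine and $K$ is smooth. Suppose that a smooth function touches $\mathcal M$ from above. The parabolic theorem of sums [4, Theorem 8.3] bounds its derivative by $F_1(X,P,x)-F_2(Y,Q,y)+\mathcal E$, where
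$$\operatorname{diag}(X,-Y)\le D^2\Phi+\epsilon'(D^2\Phi)^2$$
and $\epsilon'>0$ is arbitrary. For small $\epsilon'$, Lemma 3.2(c), applied to the columns of $s$ and $s'$, yields (3.5). Thus $\mathcal M'\le\Gamma$ in the viscosity sense on this interval. Since $\mathcal M$ is continuous, the claim follows. ∎

Suppose that $\varepsilon\langle\pi\rangle\le1$. By Lemma 3.2(b), $|x-y|\le2\varepsilon\langle\pi\rangle$ and $|P-Q|\le\varepsilon\langle\pi\rangle^2/4$. In particular, $\langle p\rangle$ is comparable to $\langle\pi\rangle$ on the segment $[P,Q]$. Assumption (3.1) therefore gives
$$
|\sigma^a(P,x)-\sigma^a(Q,y)|\le c\varepsilon\langle\pi\rangle,\qquad |f^a(P,x)-f^a(Q,y)|\le c\varepsilon\langle\pi\rangle^2. \tag{3.6}
$$
Together with (3.5), this yields, for some $c_0=c_0(d,\Lambda)$,
$$
F(X,P,x)-F(Y,Q,y)\le c_0\varepsilon\langle\pi\rangle^2. \tag{3.7}
$$

**Lemma 3.4.** *There is $L$, depending only on the data, $\alpha$ and $N$, such that $\|Du^\zeta\|_\infty\le L$.*

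*Proof.* Fix $t_0$, and let $\ell$ be the Lipschitz constant of $u^\zeta(\cdot,t_0)$. By Lemma 3.1,
$$K=e^{-4c_0(t-t_0)}K_0\circ\varphi_{t,t_0}$$
is admissible on $[t_0,t_0+r_1]$, where $r_1>0$ does not depend on $t_0$, $\ell$ or $\|\dot\zeta\|_\infty$. By (3.3),
$$(\partial_t+\dot\zeta\cdot V)K=-4c_0K\le-c_0\langle p\rangle^2.$$

Apply Lemma 3.3 with $u_1=u_2=u^\zeta$. The classical Lipschitz bound keeps $\pi$ bounded at maximum points as $\varepsilon\to0$. Hence (3.7) and Lemma 3.2(d) allow the choice $\Gamma=C_\zeta\varepsilon^2$, where $C_\zeta$ may depend on the path. It follows that
$$
u^\zeta(x,t)-u^\zeta(y,t)\le\frac{|x-y|^2}{\varepsilon}+\langle\ell\rangle^2\varepsilon+C_\zeta T\varepsilon^2.
$$
Take $\varepsilon=|x-y|/\langle\ell\rangle$ and let $|x-y|\to0$. The Lipschitz constant on $[t_0,t_0+r_1]$ is then at most $2\langle\ell\rangle$. Iterating $\lceil T/r_1\rceil$ times proves the lemma. ∎

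## 4. The scheme

### 4.1. Definition and elementary properties

For $e\in\mathbb Z^d\setminus\{0\}$, let $\hat e=e/|e|$ and
$$
D_{h,e}v(x)=\frac{v(x+he)-v(x-he)}{2h|e|},\qquad D^2_{h,e}v(x)=\frac{v(x+he)+v(x-he)-2v(x)}{h^2|e|^2}.
$$
With the standard basis $e_1,\dots,e_d$, set $D_hv=(D_{h,e_i}v)_i$ and $\Delta_hv=\sum_iD^2_{h,e_i}v$.

For $R\ge1$, let $\mathcal B_R$ be the compact set of pairs $(s,b)$, with $s\in\mathbb R^{d\times d}$ and $b=(b_e)_{0<|e|\le R}$, such that
$$
|s|\le\Lambda,\qquad b_e\ge0,\qquad ss^T=\sum_eb_e\,\hat e\otimes\hat e.
$$
Taking traces shows that $\sum_eb_e\le\Lambda^2$.

Fix $\delta\in(0,1]$. For $\eta\in\{\delta/2,\delta,2\delta\}$, define
$$
g_\eta(s,p,x)=\sup_a\Big\{f^a(p,x)-\frac{|s-\sigma^a(p,x)|^2}{\eta}\Big\}
$$
and
$$
\mathcal S_{h,\eta}v=\max_{(s,b)\in\mathcal B_R}\Big\{\sum_eb_eD^2_{h,e}v+g_\eta(s,D_hv,x)\Big\}+\nu\delta^2\Delta_hv+H(D_hv,x)\cdot\dot\zeta(t). \tag{4.1}
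$$
This operator is globally Lipschitz on the space of continuous periodic functions. Hence
$$
\partial_tv=\mathcal S_{h,\eta}v,\qquad v(\cdot,0)=u_0 \tag{4.2}
$$
has a unique solution $v_{h,\eta}$. The scheme is the case $\eta=\delta$, and the other two values occur only in the proof. If $1/h$ is an integer, the restriction of (4.2) to the grid is a finite system of ordinary differential equations.

In Sections 4 and 5 we assume that
$$
\|\dot\zeta\|_\infty\le\delta^{-1},\qquad Rh\le\delta^3. \tag{4.3}
$$
The function $g_\eta+H\cdot\dot\zeta$ then has $p$-derivative bounded by $c/\delta$ and $x$-derivative bounded by $c\langle p\rangle/\delta$. We always take $\nu\ge\nu_0$, where $\nu_0$ is a sufficiently large constant of type $c$.

Let $U_\eta$ be the viscosity solution of (4.2) with differences replaced by derivatives. Apart from $H\cdot\dot\zeta$, its nonlinearity is
$$
\widetilde F_\eta(X,p,x)=\max_{(s,b)\in\mathcal B_R}\{\operatorname{tr}(ss^TX)+g_\eta(s,p,x)\}+\nu\delta^2\operatorname{tr}X,
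$$
to which the classical theory applies.

**Lemma 4.1.** *(a) If $v-w$ has a global maximum at $x$, then $\mathcal S_{h,\eta}v(x)\le\mathcal S_{h,\eta}w(x)$.*

*(b) The Lipschitz constant of $v_{h,\eta}(\cdot,t)$ is at most $e^{C/\delta}$.*

*(c) As $h\to0$ with the other parameters fixed, $v_{h,\eta}\to U_\eta$ uniformly.*

*Proof.* The operator is unchanged when a constant is added to $v$. It is nondecreasing in every neighboring value, because $\nu\delta^2/h^2\ge c/(\delta h)$ by (4.3). This proves (a), and with it the comparison principle for (4.2).

A translate $v(\cdot+z,t)$ of $v=v_{h,\eta}$ solves (4.2) up to an error of at most $c\delta^{-1}(1+\|D_hv\|_\infty)|z|$. By comparison, the Lipschitz constant $\ell(t)$ of $v(\cdot,t)$ is finite and satisfies
$$\ell(t)\le\ell(0)+c\delta^{-1}\int_0^t(1+\ell(r))\,dr.$$
Gronwall's inequality gives (b).

The scheme is monotone and consistent. Comparison with the functions $\phi(x)\pm C_{\phi,\delta}\,t$, for smooth $\phi$, gives bounds uniform in $h$ and controls the initial layer. Part (c) now follows from the theorem of Barles and Souganidis [2]. ∎

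### 4.2. The error made by the relaxation

With $L$ as in Lemma 3.4, we require the stencil to satisfy
$$
\min_{(s,b)\in\mathcal B_R}|s-\sigma^a(p,x)|\le d\,\delta\qquad\text{for all }a,\ x\text{ and }|p|\le8(L+1). \tag{4.4}
$$

**Lemma 4.2.** *If (4.3) and (4.4) hold and $\delta$ is small, then $\|U_\eta-u^\zeta\|_\infty\le C\delta$.*

*Proof.* Cover $[0,T]$ by a bounded number of intervals $[t_0,t_1]$ on which $K=K_0\circ\varphi_{t,t_0}$ is admissible. We apply Lemma 3.3 with $\varepsilon=12\delta$ and $\zeta_1=\zeta_2=\zeta$.

At maximum points, $\langle\pi\rangle\le4(L+1)$. Hence, for small $\delta$, (3.6) holds, $|Q|\le8(L+1)$, and $|\mathcal E|\le C\delta^2\|\dot\zeta\|_\infty\le C\delta$. Also, (3.5) gives $\operatorname{tr}X\le C/\delta$ and $-\operatorname{tr}Y\le C/\delta$, so the viscosity term contributes at most $C\delta$.

First take $(u_1,u_2)=(U_\eta,u^\zeta)$. For every $a$ and $|s|\le\Lambda$, (3.5) and (3.6) give
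$$
\operatorname{tr}(ss^TX)-\operatorname{tr}\big(\sigma^a\sigma^{aT}(Q,y)Y\big)\le\frac{|s-\sigma^a(Q,y)|^2}{4\delta}+C\delta\le\frac{|s-\sigma^a(P,x)|^2}{2\delta}+C\delta.
$$
Since $\eta\le2\delta$, it follows that $\widetilde F_\eta(X,P,x)-F(Y,Q,y)\le C\delta$.

Next take $(u_1,u_2)=(u^\zeta,U_\eta)$. Given $a$, use (4.4) to choose $(s,b)\in\mathcal B_R$ with $|s-\sigma^a(Q,y)|\le d\delta$. By (3.5) and (3.6),
$$
\operatorname{tr}\big(\sigma^a\sigma^{aT}(P,x)X\big)+f^a(P,x)\le\operatorname{tr}(ss^TY)+g_\eta(s,Q,y)+C\delta.
$$
Thus $F(X,P,x)-\widetilde F_\eta(Y,Q,y)\le C\delta$.

In both cases, Lemma 3.3 shows that $\max_x(u_1-u_2)$ grows by at most $C\delta$ on each interval. ∎

## 5. The pathwise estimate

**Theorem 5.1.** *Assume (3.1) and (3.2). There is $\nu_0$, depending only on $d,m,\Lambda$ and $\|H\|_{2,1}$, with the following property. For $\nu\ge\nu_0$, $\alpha\in(1/3,1/2)$ and $N>0$, there are $C,\delta_0>0$ such that*
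$$
\sup_{\mathbb R^d\times[0,T]}|v_{h,\delta}-u^\zeta|\le C\delta
$$
*whenever $\delta\le\delta_0$, $\mathcal N_\alpha(\zeta)\le N$, and (4.3) and (4.4) hold.*

The upper and lower bounds both come from a comparison between schemes with unrelated meshes.

**Proposition 5.2.** *Let $\eta\in\{\delta/2,\delta\}$ and $0<h_1,h_2\le\delta^3/R$. Set $v_1=v_{h_1,\eta}$ and $v_2=v_{h_2,2\eta}$. Suppose that at least one of these functions satisfies*
$$
|v(x,t)-v(y,t)|\le L_1(|x-y|+\delta)\quad\text{for all }x,y,t. \tag{5.1}
$$
*Then $v_1\le v_2+C\delta$ for small $\delta$. Here $C$ and the threshold for $\delta$ may also depend on $L_1$.*

We first define the regularization and prove three lemmas about it. Until the proposition is proved, $C$ may depend on $L_1$, while $c$ may not.

### 5.1. The entropic inf-convolution

Set $L_2=(L_1+2)^2$ and $\rho_*=\sqrt d\,(L_2+3)$. Fix $\chi\in C_c^\infty(\mathbb R^d)$ equal to one on $\{|p|\le2(1+\rho_*)\}$, and let
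$$
K=K_0+\chi(p)\,(K_0\circ\varphi_{t,t_0}-K_0).
$$
By Lemma 3.1, $[0,T]$ is covered by at most $C$ intervals $[t_0,t_1]$ on which $K$ is admissible and $|K-K_0|\le1/2$. We work on one such interval.

Define $\Phi$ by (3.4) with $\varepsilon=\delta$, and write $\rho=|x-y|/\delta$. The function $K-K_0$ has compact support in $p$, and $D^2_{pp}K\ge\frac34I$. Hence
$$
\Phi=\frac{|x-y|^2}{2\delta}+\delta\,\Psi\Big(\frac{x-y}{\delta},\frac{x+y}2,t\Big),\qquad -1\le\Psi\le0,\qquad\|\Psi(\cdot,\cdot,t)\|_{C^3}\le C. \tag{5.2}
$$
In particular, for all $x,y$,
$$
|D^2\Phi|\le\frac C\delta,\qquad |D^3\Phi|\le\frac C{\delta^2},\qquad |P-Q|+|(D_x+D_y)^2\Phi|\le C\delta,\qquad |P|\le C+\rho. \tag{5.3}
$$

Let $\mathcal E$ be as in Lemma 3.2(d), with $\zeta_1=\zeta_2=\zeta$. If $\rho\le\rho_*$, then $\chi=1$ near $\pi$, so (3.3) gives $|\mathcal E|\le C\delta$. In general, $|\partial_t\Phi|\le C$ and $|H(P,x)-H(Q,y)|\le C\delta(1+\rho)^2$. Therefore
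$$
|\mathcal E|\le C\delta+C(1+\rho)^2\mathbf 1_{\{\rho>\rho_*\}}. \tag{5.4}
$$

With $\lambda=\delta^{-3}$, define the periodic function
$$
w(x,t)=-\frac1\lambda\log\int_{\mathbb R^d}e^{-\lambda(v_2(y,t)+\Phi(x,y,t))}\,dy. \tag{5.5}
$$
Fix $(x,t)$ and suppress $t$ from the notation. Put
$$
\phi(y)=v_2(y)+\Phi(x,y),\qquad \mu(y)=e^{-\lambda(\phi(y)-w(x))}.
$$
Then $\mu$ is a positive probability density with Gaussian tails. We denote integration against $\mu$ by $\mathbf E$. A superscript on a difference operator indicates the variable in which it acts.

For $0<|e|\le R$, let $k_j=h_j|e|\le\delta^3$, and define
$$
I_e=\mathbf E[D^{2,x}_{h_1,e}\Phi]-D^2_{h_1,e}w(x),\qquad J_e=\mathbf E[D^2_{h_2,e}\phi].
$$
By definition,
$$
\mathbf E[D^2_{h_2,e}v_2]-D^2_{h_1,e}w(x)=I_e+J_e-\mathbf E\big[D^{2,x}_{h_1,e}\Phi+D^{2,y}_{h_2,e}\Phi\big]. \tag{5.6}
$$

The quantities $I_e$ and $J_e$ are rescaled sums of relative entropies. To see this, set
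$$
\begin{aligned}
\vartheta_\pm(y)&=\lambda\big(\Phi(x\pm h_1e,y)-\Phi(x,y)-w(x\pm h_1e)+w(x)\big),\\
\theta_\pm(y)&=\lambda\big(\phi(y\pm h_2e)-\phi(y)\big).
\end{aligned}
$$
Then $\mathbf Ee^{-\vartheta_\pm}=\mathbf Ee^{-\theta_\pm}=1$. With $\psi(\theta)=e^{-\theta}-1+\theta\ge0$, it follows that
$$
I_e=\frac{\mathbf E[\psi(\vartheta_+)+\psi(\vartheta_-)]}{\lambda k_1^2}\ge0,\qquad J_e=\frac{\mathbf E[\psi(\theta_+)+\psi(\theta_-)]}{\lambda k_2^2}\ge0. \tag{5.7}
$$

The first lemma uses no regularity of $v_2$ beyond boundedness.

**Lemma 5.3.** *For $0<|e|\le R$, we have $D^2_{h_1,e}w(x)\le\mathbf E[D^2_{h_2,e}v_2]+C\delta$.*

*Proof.* Let $\gamma(y)=D^x_{h_1,e}\Phi(x,y)-\mathbf E[D^x_{h_1,e}\Phi]$. By (5.3),
$$|D\gamma|\le C/\delta,\qquad |D^2\gamma|\le C/\delta^2.$$
Second differences of $\Phi$ with step at most $\delta^3$ differ from the corresponding derivatives by $O(\delta)$. Since $|(D_x+D_y)^2\Phi|\le C\delta$, we obtain
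$$
D^{2,x}_{h_1,e}\Phi+D^{2,y}_{h_2,e}\Phi=-2\partial_{\hat e}\gamma+O(\delta).
$$
By (5.6), it is enough to prove that
$$
2|\mathbf E\,\partial_{\hat e}\gamma|\le I_e+J_e+C\delta. \tag{5.8}
$$
The left side is at most $C/\delta$, so we may assume that $I_e\le C/\delta$.

*Step 1: The variance of $\gamma$.* We have $\vartheta_\pm=\pm\lambda k_1\gamma+\Theta+\mathbf E\vartheta_\pm$, where
$$
\Theta=\tfrac12\lambda k_1^2\big(D^{2,x}_{h_1,e}\Phi-\mathbf E[D^{2,x}_{h_1,e}\Phi]\big),\qquad \mathbf E\Theta=0,\qquad|\Theta|\le C\delta^2.
$$
The identities $\mathbf Ee^{-\vartheta_\pm}=1$ give $e^{\mathbf E\vartheta_\pm}=\mathbf Ee^{\mp\lambda k_1\gamma-\Theta}$.

Multiply these two equalities, and let $(\gamma',\Theta')$ be an independent copy of $(\gamma,\Theta)$. By symmetry,
$$
e^{\lambda k_1^2I_e}=\mathbf E\big[e^{-\Theta-\Theta'}\cosh(\lambda k_1(\gamma-\gamma'))\big]\ge1+e^{-C\delta^2}\lambda^2k_1^2\,\mathbf E\gamma^2.
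$$
Here we used $\cosh r\ge1+r^2/2$ and $\mathbf Ee^{-\Theta-\Theta'}\ge1$. Since $\lambda k_1^2I_e\le C\delta^2$ and $e^r-1\le re^r$, it follows that
$$
\lambda\,\mathbf E\gamma^2\le e^{C\delta^2}I_e\le I_e+C\delta. \tag{5.9}
$$

*Step 2: A discrete Cramér–Rao inequality.* Let $\mu^+(y)=\mu(y+h_2e)$. The logarithmic mean is at most the arithmetic mean, so
$$
\lambda k_2^2J_e=\int(\mu-\mu^+)\log\frac{\mu}{\mu^+}\ge2\int\frac{(\mu-\mu^+)^2}{\mu+\mu^+}.
$$
Put $\gamma_\pm(y)=\gamma(y\pm h_2e/2)$ and $S=\frac12\mathbf E[\gamma_+^2+\gamma_-^2]$. Translating the variable gives
$$
\int\gamma_+(\mu-\mu^+)=\mathbf E[\gamma_+-\gamma_-],\qquad\int\gamma_+^2(\mu+\mu^+)=2S.
$$
By the Cauchy–Schwarz inequality,
$$
\frac{2|\mathbf E[\gamma_+-\gamma_-]|}{k_2}\le2\sqrt{\lambda J_eS}\le J_e+\lambda S. \tag{5.10}
$$

The bounds for the derivatives of $\gamma$ give
$$
\frac{\gamma_+-\gamma_-}{k_2}=\partial_{\hat e}\gamma+O(\delta),\qquad \frac{\gamma_++\gamma_-}2=\gamma+O(\delta^4),\qquad |\gamma_+-\gamma_-|\le C\delta^2.
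$$
As $\mathbf E|\gamma|\le C$ by (5.9), we obtain $S\le\mathbf E\gamma^2+C\delta^4$. Hence $\lambda S\le I_e+C\delta$, and (5.10) yields (5.8). ∎

The errors in the first-order terms are controlled by
$$
\mathcal D=\sum_{i=1}^d(I_{e_i}+J_{e_i}).
$$
In the next lemma, the coefficients of $\mathcal D$ are constants of type $c$. This is what allows $\nu_0$ to be independent of the path.

**Lemma 5.4.** *Let $p=D_{h_1}w(x)$ and $q(y)=D_{h_2}v_2(y)$. Then*
$$
|H(p,x)-\mathbf EH(P,x)|+|\mathbf E[H(q,y)-H(Q,y)]|\le c\delta^3\mathcal D+C\delta^2, \tag{5.11}
$$
*and, for every $s$,*
$$
g_\eta(s,p,x)\le\mathbf E\,g_{2\eta}(s,q,y)+c\delta^2\mathcal D+C\delta\,\mathbf E(1+\rho)^2. \tag{5.12}
$$

*Proof.* Let $\xi_1=D^x_{h_1}\Phi-p$ and $\xi_2=D_{h_2}\phi$. By (5.3),
$$
P=p+\xi_1+O(\delta^2),\qquad q=Q+\xi_2+O(\delta^2).
$$
With $e=e_i$, the components of these vectors are
$$
\xi_1^i=\frac{\vartheta_+-\vartheta_-}{2\lambda h_1},\qquad\xi_2^i=\frac{\theta_+-\theta_-}{2\lambda h_2}.
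$$

Set $\omega(\xi)=\min(|\xi|,|\xi|^2)$. We have $\omega(\theta)\le3\psi(\theta)$, and $\omega(\theta/r)\le\omega(\theta)/r^2$ for $0<r\le1$. Since $\lambda h_j\le1$, (5.7) gives
$$
\mathbf E[\omega(\xi_1)+\omega(\xi_2)]\le c\mathcal D/\lambda=c\delta^3\mathcal D. \tag{5.13}
$$

We next estimate the terms that are linear in $\xi_j$. Because $\mathbf E\vartheta_\pm=\mathbf E\psi(\vartheta_\pm)$, we have $|\mathbf E\xi_1^i|\le h_1I_{e_i}/2$.

If $\beta$ is bounded and Lipschitz, then $\mathbf E[\beta e^{-\theta_\pm}]=\mathbf E\beta(y\mp h_2e_i)$. Writing $\theta=\psi(\theta)+1-e^{-\theta}$, we find
$$
\mathbf E[\beta\xi_2^i]=\frac{\mathbf E[\beta(\psi(\theta_+)-\psi(\theta_-))]+\mathbf E[\beta(y+h_2e_i)-\beta(y-h_2e_i)]}{2\lambda h_2}.
$$
Consequently,
$$
|\mathbf E\xi_1^i|\le\delta^3\mathcal D,\qquad|\mathbf E[\beta\xi_2^i]|\le\delta^3\big(\|\beta\|_\infty\mathcal D+\|D\beta\|_\infty\big). \tag{5.14}
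$$

Both $D_pH$ and $D^2_{pp}H$ are bounded, so
$$|H(p'+\xi,x')-H(p',x')-D_pH(p',x')\xi|\le c\,\omega(\xi).$$
Apply this inequality at $(p,x)$ with $\xi=\xi_1$, and at $(Q,y)$ with $\xi=\xi_2$. The coefficient $D_pH(p,x)$ does not depend on $y$. The coefficient $D_pH(Q,y)$ is bounded by $c$, and its Lipschitz constant in $y$ is at most $C/\delta$. Thus (5.13) and (5.14) give (5.11).

For (5.12), use (3.1), (5.3) and the inequality $|\xi|\le\delta+\omega(\xi)/\delta$. Uniformly in $a$,
$$
\frac{|\sigma^a(p,x)-\sigma^a(q,y)|^2}{\eta}+|f^a(p,x)-f^a(q,y)|\le\frac c\delta\big(\omega(\xi_1)+\omega(\xi_2)\big)+C\delta(1+\rho)^2.
$$
In the estimate for $f^a$, the space variable is changed at the momentum $P$. We also have
$$
-\frac{|s-\sigma^a(p,x)|^2}{\eta}\le-\frac{|s-\sigma^a(q,y)|^2}{2\eta}+\frac{|\sigma^a(p,x)-\sigma^a(q,y)|^2}{\eta}.
$$
Add $f^a(p,x)$, take the supremum over $a$, integrate against $\mu$, and use (5.13). ∎

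**Lemma 5.5.** *If $\nu\ge\nu_0$, then, away from the corners of $\zeta$,*
$$
\partial_tw\ge\mathcal S_{h_1,\eta}w-C\delta-C\,\mathbf E\big[(1+\rho)^2\mathbf 1_{\{\rho>\rho_*\}}\big].
$$

*Proof.* Differentiating (5.5) gives $\partial_tw=\mathbf E[\partial_tv_2+\partial_t\Phi]$. Hence, for every fixed $(s,b)\in\mathcal B_R$,
$$
\partial_tw\ge\mathbf E\Big[\sum_eb_eD^2_{h_2,e}v_2+g_{2\eta}(s,q,y)+\nu\delta^2\Delta_{h_2}v_2+H(q,y)\cdot\dot\zeta+\partial_t\Phi\Big].
$$
Apply Lemma 5.3 to the first term, recalling that $b_e\geq0$ and $\sum_eb_e\le\Lambda^2$. Apply (5.12) to the second. For the third, (5.6) and (5.3) give
$$
\mathbf E\Delta_{h_2}v_2\ge\Delta_{h_1}w+\mathcal D-C/\delta.
$$
By (5.11) and (4.3), the last two terms contribute at least
$$
H(p,x)\cdot\dot\zeta-\mathbf E|\mathcal E|-c\delta^2\mathcal D-C\delta.
$$
Maximizing over $(s,b)$, we obtain
$$
\partial_tw\ge\mathcal S_{h_1,\eta}w+(\nu-c)\delta^2\mathcal D-C\delta\,\mathbf E(1+\rho)^2-\mathbf E|\mathcal E|.
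$$
Choose $\nu_0\ge c$ and use (5.4). ∎

### 5.2. The proofs of Proposition 5.2 and Theorem 5.1

*Proof of Proposition 5.2. Step 1: The distance between $w$ and $v_2$.* Restrict the integral in (5.5) to the ball about $x$ of radius $\delta e^{-C/\delta}$, with $C$ as in Lemma 4.1(b). On this ball, $v_2(y)+\Phi\le v_2(x)+\frac32\delta$. Thus, for small $\delta$,
$$
w\le v_2+\tfrac32\delta+C\delta^2\le v_2+2\delta. \tag{5.15}
$$

Now let $v\in\{v_1,v_2\}$ satisfy (5.1), and set $b_0=\max_x(v-v_2)$ at the given time. By (5.2),
$$
v_2(y)+\Phi(x,y)\ge v(x)-b_0-(L_1+1)^2\delta+\frac{|x-y|^2}{4\delta}.
$$
For small $\delta$, we have $\int e^{-\lambda|y|^2/4\delta}dy\le1$. Therefore
$$
w\ge v-b_0-(L_1+1)^2\delta. \tag{5.16}
$$
For either choice of $v$, these two bounds imply that, at every time,
$$
\big|\max_x(v_1-w)-\max_x(v_1-v_2)\big|\le L_2\delta. \tag{5.17}
$$

*Step 2: The tails of $\mu$ at a maximum point.* Let $x$ maximize $(v_1-w)(\cdot,t)$. Then
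$$
w(x)-w(x')\le L_2\delta\qquad\text{for }|x'-x|\le\delta. \tag{5.18}
$$
If $v_1$ satisfies (5.1), this follows from $w(x)-w(x')\le v_1(x)-v_1(x')$. If $v_2$ satisfies (5.1), it follows from (5.15) and (5.16).

Take $x'=x\pm\delta e_i$. By (5.2) and (5.5),
$$
\Phi(x,y)-\Phi(x',y)\ge\pm(y_i-x_i)-2\delta,\qquad \mathbf Ee^{\lambda(\Phi(x,y)-\Phi(x',y))}=e^{\lambda(w(x)-w(x'))}.
$$
Summing over the $2d$ choices of $x'$ and using (5.18), we get
$$
\mathbf E\exp\Big(\delta^{-2}\Big(\frac{\rho}{\sqrt d}-L_2-2\Big)\Big)\le2d.
$$
On $\{\rho>\rho_*\}$, the inner bracket exceeds $1$ and is at least $(1+\rho)/C$. The inequality $e^r\ge r^2/2$, for $r\ge0$, now gives
$$
\mathbf E\big[(1+\rho)^2\mathbf 1_{\{\rho>\rho_*\}}\big]\le C\delta^4.
$$

*Step 3: Conclusion.* At every maximum point of $v_1-w$, Step 2 and Lemmas 5.5 and 4.1(a) give
$$
\partial_t(v_1-w)\le\mathcal S_{h_1,\eta}v_1-\mathcal S_{h_1,\eta}w+C\delta\le C\delta.
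$$
The Lipschitz function $t\mapsto\max_x(v_1-w)$ therefore has derivative at most $C\delta$ almost everywhere. By (5.17), $\max_x(v_1-v_2)$ grows by at most $C\delta$ on $[t_0,t_1]$. It vanishes at time zero, and there are at most $C$ intervals. ∎

*Proof of Theorem 5.1.* By Lemmas 4.1(c) and 4.2, there is $h'\le h$ such that
$$
\|v_{h',\delta/2}-u^\zeta\|_\infty+\|v_{h',2\delta}-u^\zeta\|_\infty\le C\delta.
$$
By Lemma 3.4, both discrete solutions satisfy (5.1) with $L_1=L+2C$. Two applications of Proposition 5.2 give
$$
v_{h',\delta/2}-C\delta\le v_{h,\delta}\le v_{h',2\delta}+C\delta,
$$
and the theorem follows. ∎

The order $\delta$ in Theorem 5.1 is attained. Take $d=1$, $\sigma^a=f^a=H=0$ and $u_0(x)=\operatorname{dist}(x,\mathbb Z)$. Choosing $s=0$ in (4.1) shows that $v_{h,\delta}$ dominates the solution of the discrete heat equation with diffusivity $\nu\delta^2$. By the central limit theorem, that solution is at least a fixed multiple of $\delta$ at $(0,T)$, whereas $u^\zeta(0,T)=0$.

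**Corollary 5.6.** *Theorem 5.1 remains true if (4.2) is discretized by the explicit Euler method, on a partition that contains the corners of $\zeta$ and has mesh at most $h^4$.*

*Proof.* For small $h$, each Euler step preserves order and commutes with constants. It is therefore nonexpansive in the uniform norm.

The operator $\mathcal S_{h,\delta}$ has Lipschitz constant at most $Ch^{-2}$. Theorem 5.1 and Lemma 3.4 give $|v_{h,\delta}(x+he,t)-v_{h,\delta}(x,t)|\le C\delta$ for $|e|\le R$, and hence $\|\partial_tv_{h,\delta}\|_\infty\le C\delta h^{-2}$.

A step of length $\Delta t$ thus has local error at most $C\delta h^{-4}(\Delta t)^2$. The sum of these errors is at most $C\delta$. ∎

## 6. Convergence rates

### 6.1. Brownian paths

It remains to estimate the error made in replacing $B$ by $B_n$. Put $\tau=\tau_n=2^{-n}T$.

**Theorem 6.1.** *Assume (3.1) and (3.2). With probability one, $u^{B_n}$ converges uniformly to a function $u$ that is Lipschitz in $x$, and $\|u^{B_n}-u\|_\infty=O(\tau_n^{\beta})$ for every $\beta<1/2$.*

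Fix $0<\kappa<1/22$ and let $\alpha=1/2-\kappa$. Define
$$
Z=B_{n+1}-B_n,\qquad\bar\zeta=\frac{B_n+B_{n+1}}2,\qquad A(t)=\int_0^tZ\otimes d\bar\zeta.
$$
We write $[A]_\beta$ for the $\beta$-Hölder seminorm of $A$.

**Lemma 6.2.** *With probability one, there is $N<\infty$ such that, for all $n\ge1$,*
$$
\begin{gathered}
\mathcal N_\alpha(B_n)+\mathcal N_\alpha(\bar\zeta)\le N,\qquad\|\dot B_n\|_\infty\le N\sqrt{n/\tau},\\
\|Z\|_\infty\le N\tau^\alpha,\qquad[A]_{1/2+2\kappa}\le N\tau^{1/2-4\kappa}.
\end{gathered}
$$

*Proof.* The dyadic interpolations of Brownian motion converge almost surely as $\alpha$-Hölder rough paths [8, Proposition 3.6]. Hence $\sup_n\mathcal N_\alpha(B_n)<\infty$. The bounds for $\dot B_n$ and $Z$ follow from Lévy's modulus of continuity.

On the $k$th dyadic interval, $Z$ is a vector $Z_k$ times a tent function of height one. Thus $Z\otimes dZ=\frac12d(Z\otimes Z)$, and
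$$
\Big|\int_r^t(Z-Z(r))\otimes dZ\Big|\le C\min\big(\|Z\|_\infty^2,\ \|\dot Z\|_\infty^2|t-r|^2\big)\le C|t-r|^{2\alpha}.
$$
The iterated integral is a quadratic function of the path. The parallelogram identity therefore bounds $\mathcal N_\alpha(\bar\zeta)$.

The increment of $A$ over the $k$th interval is $\frac12Z_k\otimes\Delta_kB$, where $\Delta_kB$ is the increment of $B$. The vectors $Z_k$ and $\Delta_kB$ are independent centered Gaussians. Hence these increments of $A$ are centered, independent for different $k$, and have variance $O(\tau^2)$. Since also $\|\dot A(r)\|_{L^2}\le C$,
$$
\|A(t)-A(r)\|_{L^2}\le C\min\big(|t-r|,\sqrt{\tau|t-r|}\big)\le C\tau^{1/2-3\kappa}|t-r|^{1/2+3\kappa}.
$$

The increments are Gaussian polynomials of degree two, so the same bound holds in every $L^q$ with $q<\infty$. By Kolmogorov's criterion, $[A]_{1/2+2\kappa}$ has expectation at most $C\tau^{1/2-3\kappa}$. The series $\sum_n\tau_n^{-1/2+4\kappa}[A]_{1/2+2\kappa}$ thus has finite expectation, which proves the last bound. ∎

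*Proof of Theorem 6.1.* Work on the event of Lemma 6.2, and let $\varphi$ be the flow driven by $\bar\zeta$. For $t$ in an interval $[t_0,t_1]$ of length at most $r_0$, define
$$
G(\cdot,\cdot,t)=\int_{t_0}^t(H\circ\varphi_{t,r})\cdot\dot Z(r)\,dr.
$$
By (3.3), $(\partial_t+\dot{\bar\zeta}\cdot V)G=H\cdot\dot Z$. Integration by parts gives
$$
G=H\cdot Z(t)-(H\circ\varphi_{t,t_0})\cdot Z(t_0)-\sum_{i,j}\int_{t_0}^t(V^jH^i)\circ\varphi_{t,r}\,dA^{ij}(r).
$$

The functions $V^jH^i$ also satisfy (3.2). By Lemma 3.1, the integrands are bounded and $\alpha$-Hölder in $r$ for the norm $\|\cdot\|_{3,1}$. As $\alpha+(1/2+2\kappa)>1$, Young's estimate for Stieltjes integrals yields
$$
\|G\|_{3,2}\le\|G\|_{3,1}\le C\big(\|Z\|_\infty+[A]_{1/2+2\kappa}\big)\le C\tau^{1/2-4\kappa}.
$$

Choose $\varepsilon=\tau^{1/2-5\kappa}$ and
$$
K=K_0\circ\varphi_{t,t_0}-G/\varepsilon.
$$
For large $n$, this function is admissible on intervals whose length does not depend on $n$.

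Apply Lemma 3.3 with $u_1=u^{B_{n+1}}$ and $u_2=u^{B_n}$. By Lemma 3.4, $\pi$ is bounded at maximum points, uniformly in $n$. The two leading terms in Lemma 3.2(d) cancel, so (3.7) gives
$$
F(X,P,x)-F(Y,Q,y)+\mathcal E\le C\varepsilon+C\varepsilon^2\sqrt{n/\tau}\le C\tau^{1/2-11\kappa}.
$$
Summing over the intervals, we obtain $u^{B_{n+1}}-u^{B_n}\le C\tau^{1/2-11\kappa}$.

Exchanging the two solutions and replacing $G$ by $-G$ gives the opposite inequality. These bounds form a geometric series in $n$, and $\kappa$ may be sent to zero along a sequence. The limit is Lipschitz by Lemma 3.4. ∎

### 6.2. The choice of parameters

Fix $\nu\ge\nu_0$, and recall that $\nu_0$ is deterministic. For small $h$, set
$$
\begin{aligned}
&R=|\log h|,&&\delta=(Rh)^{1/3}&&\text{if (1.4) holds},\\
&R=\Lambda/\delta,&&\delta=(\Lambda h)^{1/4}&&\text{otherwise}.
\end{aligned}
$$
In both cases $Rh=\delta^3$. Let $n$ be the largest integer with $2^n\le(\delta\log\delta)^{-2}$, and define $u_h=v_{h,\delta}$ with $\zeta=B_n$.

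*Proof of Theorem 1.1.* By Lemma 6.2, almost surely $\mathcal N_\alpha(B_n)\le N$ and
$$\|\dot B_n\|_\infty\le C\delta^{-1}|\log\delta|^{-1/2}.$$
Thus (4.3) holds for small $h$.

Under (1.4), condition (4.4) holds with $s=\sigma^a(p,x)$ once $R$ is large enough. In the general case, obtain $s$ by rounding each entry of $\sigma^a(p,x)$ toward zero to a multiple of $\delta$. Then $|s|\le\Lambda$ and $|s-\sigma^a(p,x)|\le d\delta$. Each column of $s$ has the form $\delta e$ with $e\in\mathbb Z^d$ and $|e|\le R$, so (4.4) holds again.

Theorems 5.1 and 6.1 now give, for every $\beta<1/2$,
$$
\|u_h-u\|_\infty\le C\delta+C\tau_n^\beta\le C\delta+C(\delta|\log\delta|)^{2\beta}.
$$
Substituting the two values of $\delta$ completes the proof. ∎

*Proof of Theorem 1.2.* Take $\zeta=0$. Under (1.4), fix a radius $R\geq1$ corresponding to $M=8(L+1)$, and set $\delta=(Rh)^{1/3}$. Otherwise, use $\delta=(\Lambda h)^{1/4}$ and $R=\Lambda/\delta$. As above, (4.3) and (4.4) hold, and Theorem 5.1 bounds the error by $C\delta$. ∎
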